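\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Ed}{E^{\dagger}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CT}{\operatorname{CT}}

\title[A lifting theorem]{On the Algebraic Independence of $E$- and $G$-Functions: A Lifting Theorem over the Field of Analytic Elements}
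\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sum a_nz^n$ be a $G$-function whose differential system has an overconvergent Frobenius structure at a large prime $p$, and let $\pi^{p-1}=-p$. We prove that the $E$-function $\sum a_n(\pi z)^n/n!$ also satisfies a differential operator with such a structure, in answer to a question of Vargas-Montoya. We then describe the algebraic relations, over the field of analytic elements, among $p$-adically bounded $E$- and $G$-functions of this kind, with no condition on the exponents at zero. These relations are all consequences of linear relations and of classical relations, whose coefficients are rational functions and exponentials. It follows that the $E$-functions and the $G$-functions are linearly disjoint over the field of analytic elements. For operators with maximal order multiplicity, we obtain an independence criterion in which analytic elements no longer appear.
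\end{abstract}

\maketitle

\section{Introduction}

In his memoir of 1929, Siegel~\cite{Si} singled out two classes of power series. A series $g(z)=\sum_{n\geq0}a_nz^n\in\overline{\Q}[[z]]$ is a \emph{$G$-function} when:

1. it is annihilated by a nonzero element of $\overline{\Q}(z)[\mathrm{d}/\mathrm{d}z]$;

2. the Galois conjugates of $a_n$ grow at most exponentially;

3. the least common denominator of $a_0,\ldots,a_n$ grows at most exponentially.

\noindent The \emph{$E$-functions} are the Borel transforms $\Bo(g)=\sum_{n\geq0}a_nz^n/n!$ of the $G$-functions. Diagonals of rational functions are $G$-functions, while $e^z$ and the Bessel function $J_0$ are $E$-functions.

The algebraic relations among these series govern the arithmetic of their values. For $E$-functions, this is the content of the Siegel--Shidlovskii Theorem and of the lifting theorem of Beukers~\cite{Be}; see also~\cite{AF}. Such relations are traditionally studied through differential Galois theory. Adamczewski, Bell and Delaygue~\cite{ABD} showed that congruences modulo infinitely many primes can be used instead, and Vargas-Montoya~\cite{VM1,VM2} found a method that needs a single prime $p$. He considers the power series solution $f$ of an operator which has a strong Frobenius structure and maximal order multiplicity (MOM) at zero, and proves that $f'/f$ lies in the field $E_p$ of analytic elements. By a theorem of Kolchin, such series are then algebraically dependent over $E_p$ exactly when a nontrivial monomial in them belongs to $E_p$.

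Three problems remain. First, \cite[Section~2.4]{VM1} asks which $E$-functions satisfy an operator with a strong Frobenius structure. Second, without the MOM condition $f'/f$ need not be an analytic element, and Kolchin's Theorem no longer applies. Third, membership of a monomial in $E_p$ is a $p$-adic condition, which has to be examined for each prime. We address all three for Frobenius structures that are \emph{overconvergent}, as those coming from geometry are. Throughout, $\pi$ is a root of $X^{p-1}+p$.

\begin{theo}[Theorem~\ref{theo_frob}]\label{intro_frob}
Let $g$ be a power series solution of a $G$-operator $L$. For every sufficiently large prime $p$ at which $L$ has an overconvergent Frobenius structure, the $E$-function $\Bo(g)(\pi z)$ is a solution of a differential operator with rational coefficients and an overconvergent Frobenius structure.
\end{theo}

Our main result concerns the $G$-functions attached to $L$ together with their rescaled Borel transforms. We call a relation \emph{classical} if its coefficients lie in the field generated by the rational functions and the series $e^{\pi\lambda z}$ with $|\lambda|<1$. These exponentials are needed because $(e^{\pi z})^p$ is an analytic element.

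\begin{theo}[Theorem~\ref{theo_lifting}]\label{intro_lifting}
Let $L$ and $p$ be as above.
\begin{enumerate}[label=(\roman*)]
\item Every algebraic relation over the analytic elements among the bounded $E$- and $G$-functions attached to $L$ is a consequence of linear relations and of classical relations.
\item The algebra generated by these $E$-functions and the algebra generated by these $G$-functions are linearly disjoint over the field of analytic elements.
\end{enumerate}
\end{theo}

Thus enlarging the field of coefficients creates only linear relations, such as the first-order equation discovered in~\cite{VM1}. In the MOM case we deduce the following criterion.

\begin{theo}[Theorem~\ref{theo_mom}]\label{intro_mom}
Suppose that the functions $f_1,\ldots,f_m$ attached to $L$ belong to the class of \cite{VM1}, with overconvergent Frobenius structures. They are algebraically independent over the analytic elements if and only if the ideal of classical relations among them and their derivatives is homogeneous with respect to each $f_i$. For $G$-functions, this condition does not depend on $p$.
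\end{theo}

Let us be clear about the scope of these results. They concern functions, and prove nothing new about values. Moreover, the Frobenius structure of $L$ is an assumption. It exists for almost every $p$ when $L$ is a Picard--Fuchs operator. For an arbitrary $G$-function, its existence is an open problem related to the Bombieri--Dwork conjecture~\cite{An89}.

Several earlier works are close to ours. Dwork~\cite{Dw} proved Theorem~\ref{intro_frob} for $J_0$, and we use his splitting function in the same way. Frobenius structures on hypergeometric equations and on certain rigid connections are constructed in \cite{Ke2,XY}. The Fourier transform of arithmetic $\mathcal{D}$-modules of Noot-Huyghe~\cite{NH} is the conceptual reason for Theorem~\ref{intro_frob}, and the $p$-adic radii of $E$-operators were studied by Manjra~\cite{Ma}. The passage from overconvergent to arbitrary analytic elements is the subject of theorems of de Jong~\cite{dJ} and Tsuzuki~\cite{Ts} on the minimal slope, and of D'Addezio's solution of Crew's parabolicity conjecture~\cite{DA}. Our Proposition~\ref{prop_key} is a version of the key step of de Jong and Tsuzuki. We give it an elementary proof, based on Cartier operators and compactness, with no theory of slopes. Finally, Section~\ref{sec_descent} is in the spirit of the comparison theorems of Baldassarri and Chiarellotto~\cite{BC} and of Katz~\cite[Chapter~14]{Ka}.

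The paper is organized as follows. Section~\ref{sec_results} contains the definitions and the precise statements. In Section~\ref{sec_proofs}, we derive them from three intermediate theorems. The strategy for proving those is explained in Section~\ref{sec_strategy} and carried out in Sections~\ref{sec_cartier}, \ref{sec_borel} and~\ref{sec_descent}.

\section{Main results}\label{sec_results}

\subsection{Analytic elements}

Let $K$ be a finite extension of $\Q_p$ containing $\pi$, with ring of integers $\OK$ and uniformizer $\varpi$. The \emph{Amice ring} $\Am$ consists of the series $\sum_{n\in\Z}a_nz^n$ with bounded coefficients in $K$ such that $a_n\to0$ as $n\to-\infty$. It is a complete field for the Gauss norm $|\sum a_nz^n|=\max|a_n|$. For a vector or a matrix, $\|\cdot\|$ is the largest norm of an entry. The closure of $K(z)$ in $\Am$ is the field $E=E_K$ of \emph{analytic elements}.

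The \emph{Robba ring} $\Ro$ consists of the Laurent series over $K$ which converge on some annulus $\rho<|z|<1$. An element of $\Ro$ is \emph{bounded} if its coefficients are; it then belongs to $\Am$.

The \emph{residue discs} are the discs $|z-s|<1$ with $|s|\leq1$, and the disc $|z|>1$ centred at $\infty$. An analytic element is \emph{overconvergent} if it is analytic on the complement in $\mathbb{P}^1$ of finitely many closed discs, each contained in a residue disc. These elements form a differential field $\Ed\subset E\cap\Ro$.

For $j\geq1$, $l\geq0$ and $\alpha\in\Z_p$, we have
\begin{equation}\label{eq_factorial}
|\pi|^j\leq|j!|\leq pj\,|\pi|^j,\qquad
\Bigl|\text{coefficient of $\varepsilon^l$ in }\frac{(\alpha+\varepsilon)_j}{j!}\Bigr|\leq j^l,
\end{equation}
where $(x)_j=\Gamma(x+j)/\Gamma(x)$. The first estimate is Legendre's formula. The second follows from Vandermonde's identity, since the coefficient of $\varepsilon^l$ in $\binom{\varepsilon}{i}$ is, up to sign, a sum of products of $l$ reciprocals of integers at most $i$. In particular, $e^{\pi\lambda z}\in\Ed$ when $|\lambda|<1$. The field of classical coefficients is
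\[
\X=K(z)\bigl(e^{\pi\lambda z}:\lambda\in K,\ |\lambda|<1\bigr)\subset\Ed .
\]

\subsection{Overconvergent Frobenius structures}

We write $\delta=z\,\mathrm{d}/\mathrm{d}z$. The letter $q$ denotes a power of the cardinality of the residue field of $K$, and $\sigma$ is the $K$-linear substitution $z\mapsto z^q$. For $0\leq r<q$, the \emph{Cartier operator} $\Lambda_r$ sends $\sum a_nz^n$ to $\sum a_{qn+r}z^n$. We have
\[
a=\sum_{r}z^r\sigma(\Lambda_ra),\qquad \Lambda_r(a\,\sigma(b))=\Lambda_r(a)\,b,
\]
and $|a|=\max_r|\Lambda_ra|$ for $a\in\Am$. The operators $\Lambda_r$ preserve $\Ed$ by Lemma~\ref{lemm_B}, and hence preserve $E$.

A system $\delta Y=AY$ has an \emph{overconvergent Frobenius structure} if there are $q$ and $H\in\GL_n(\Ed)$ such that
\begin{equation}\label{eq_frob}
\delta H=AH-qH\sigma(A).
\end{equation}
This is a strong Frobenius structure in the sense of~\cite{VM1}, with overconvergent $H$. For an operator, we apply the definition to the companion system. One may always replace $q$ by a power of $q$.

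\begin{defi}
A \emph{Frobenius space} is a finite-dimensional $\Ed$-subspace $M$ of $\Ro$ such that $\sigma(M)\subset M$ for some $q$. It is \emph{bounded} if all its elements are.
\end{defi}

\begin{rema}\label{rem_basis}
Let the column vector $\mathbf f$ be a basis of a Frobenius space. Applying the $\Lambda_r$ to a linear relation among the entries of $\sigma(\mathbf f)$ shows that this relation is trivial. Hence $\mathbf f=\Phi\sigma(\mathbf f)$ for some $\Phi\in\GL_n(\Ed)$. If moreover $\delta\mathbf f=A\mathbf f$ with $A\in M_n(\Ed)$, then differentiating shows that $H=\Phi$ satisfies~\eqref{eq_frob}.
\end{rema}

\subsection{Main results}

We fix a number field $k$ and a system
\begin{equation}\label{eq_system}
\delta Y=AY,\qquad A\in M_n(k(z)),
\end{equation}
equivalent over $k(z)$ to the companion system of a $G$-operator. It is Fuchsian with rational exponents~\cite{An89,DGS}. Several operators can be treated at once by taking a direct sum. We assume that the equation $\delta y=0$ is one of the summands, and that the finite poles of $A$ lie in $k$. Let $P$ be the monic squarefree polynomial whose roots are $0$ and these poles. We extend the Borel transform to Laurent series by $\Bo(\sum_{i\in\Z}a_iz^i)=\sum_{i\geq0}a_iz^i/i!$.

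\begin{defi}
Let $\V_0\subset k((z))$ be the $k[z,1/P]$-module generated by the entries of the solutions of \eqref{eq_system} in $k((z))^n$. A field $K$ as above, with an embedding of $k$, is \emph{admissible} if \eqref{eq_system} has an overconvergent Frobenius structure over $K$. The spaces of $G$-functions and of $E$-functions attached to the system are
\[
\V_K=\sum_{h\in\V_0}K(z)\,h,\qquad \W_K=\sum_{h\in\V_0}K(z)\,\Bo(h)(\pi z).
\]
\end{defi}

Both spaces contain $1$ and are stable under $\delta$. The following convention is in force for the rest of the paper.

\smallskip
\noindent\textbf{Convention.} \emph{We replace $k$ by a finite extension and choose an integer $p_0$, both depending only on \eqref{eq_system}. Our statements hold for every admissible field $K$ with $p>p_0$.}
\smallskip

We shall see that $\V_K$ and $\W_K$ are then finite-dimensional over $K(z)$, and that their elements are meromorphic on $|z|<1$ with finitely many poles. Thus they are subspaces of $\Ro$. For a subspace $\U\subset\Ro$, we denote by $\U^b$ the set of its bounded elements. By \eqref{eq_factorial}, $\Bo(h)(\pi z)$ is bounded whenever $h$ is.

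\begin{theo}\label{theo_frob}
Every element of $\W_K$ is a solution of an operator in $K(z)[\delta]$ with an overconvergent Frobenius structure.
\end{theo}

\begin{theo}\label{theo_lifting}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\U$ be one of $\V_K$, $\W_K$ and $\V_K+\W_K$, and let $f_1=1,f_2,\ldots,f_m$ span $\U^b$ over $K(z)$. The ideal
\[
\{R\in E[X_1,\ldots,X_m]:R(f_1,\ldots,f_m)=0\}
\]
is generated by its linear forms and by its elements with coefficients in $\X$. If $\U=\V_K$, then $\X$ can be replaced by $K(z)$.
\item The subalgebras $E[\V_K^b]$ and $E[\W_K^b]$ of $\Am$ are linearly disjoint over $E$.
\end{enumerate}
\end{theo}

Given $f_1,\ldots,f_m$, we grade the polynomials in the variables $X_{i,j}$ by $\mathbb{N}^m$, the $i$-th degree being the total degree in $X_{i,0},X_{i,1},\ldots$. The \emph{differential relations} among the $f_i$ are the polynomials which vanish at $X_{i,j}=\delta^jf_i$.

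\begin{theo}\label{theo_mom}
Let $f_1,\ldots,f_m$ be nonzero elements of $(\V_K+\W_K)^b$ such that
\begin{equation}\label{eq_mom}
\delta f_i/f_i\in E\quad\text{and}\quad\sigma(f_i)\in\Ed[\delta]\,f_i\qquad(1\leq i\leq m).
\end{equation}
They are algebraically independent over $E$ if and only if the ideal of their differential relations over $\X$ is $\mathbb{N}^m$-graded. If all the $f_i$ lie in $\V_0$, then $\X$ can be replaced by $k(z)$.
\end{theo}

\begin{rema}\label{rem_mom}
Condition \eqref{eq_mom} holds for a series $f$ in the class $\mathcal{MF}$ of \cite{VM1} as soon as the Frobenius structure $H$ of its MOM operator is overconvergent. Indeed, by \cite[Theorem~1.1]{VM1}, $f$ is bounded and $\delta f/f$ is an analytic element. Furthermore, the solutions of the companion system in the Robba ring form a line, spanned by $Y=(f,\delta f,\ldots)^{\mathrm T}$, since the other solutions involve $\log z$. So $H\sigma(Y)$ is a constant multiple of $Y$.
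\end{rema}

\subsection{Algebraic independence of diagonals and $E$-functions}

A diagonal of a rational function is an entry of a solution of a Picard--Fuchs system~\cite{Ch2}. For almost every $p$, the diagonal is bounded and the system has an overconvergent Frobenius structure; see \cite[Chapter~22]{Ke}. Theorems~\ref{theo_frob} and~\ref{theo_lifting} therefore apply, for almost every $p$, to any finite family of diagonals and of Borel transforms of diagonals, whatever their exponents at zero.

As an illustration, consider $J_0=\Bo((1+z^2)^{-1/2})$ and the series of Franel and Ap\'ery,
\[
\mathfrak F=\sum_{n\geq0}\sum_{j=0}^n\binom nj^3z^n,\qquad
\mathfrak A=\sum_{n\geq0}\sum_{j=0}^n\binom nj^2\binom{n+j}j^2z^n .
\]
The algebraic independence of $J_0(\pi z)$, $\mathfrak F$ and $\mathfrak A$ over the analytic elements is known for $p=5$; see the introduction of \cite{VM1}. In fact it holds for all large $p$.

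Indeed, \eqref{eq_mom} holds by Remark~\ref{rem_mom} and \cite{Dw}. The three differential Galois groups have Lie algebra $\mathfrak{sl}_2$. Their adjoint modules are pairwise non-isomorphic: only the first is irregular, and only the second has infinite monodromy at $z=-1$. By Goursat's Lemma, the joint Galois group has Lie algebra $\mathfrak{sl}_2^3$, and adjoining exponentials does not change this. Each series is fixed by the unipotent monodromy at zero, so it is a highest weight vector for its own factor. Hence a maximal torus multiplies the three series by arbitrary nonzero scalars, and the ideal of differential relations is graded. Theorem~\ref{theo_mom} gives the claim.

Theorem~\ref{theo_lifting}(ii) now shows more. Given any diagonals $g_1,\ldots,g_r$, the series $J_0(\pi z)$ is transcendental over $E(g_1,\ldots,g_r)$ for all large $p$.

\section{Proof of Theorems~\ref{theo_frob}, \ref{theo_lifting} and~\ref{theo_mom}}\label{sec_proofs}

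The proofs rest on three results. The first involves no differential equation.

\begin{theo}\label{theo_abstract}
Let $M,M_1,\ldots,M_s$ be bounded Frobenius spaces.
\begin{enumerate}[label=(\roman*)]
\item If $f_1=1,f_2,\ldots,f_m$ span $M$, then the ideal of their relations over $E$ is generated by its linear forms and by its elements with coefficients in $\Ed$.
\item If the sum of the $M_i$ is direct, then so is the sum of the subspaces $EM_i$ of $\Am$.
\item If the product map $M_1\otimes_{\Ed}M_2\to\Am$ is injective, then so is $EM_1\otimes_EEM_2\to\Am$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo_spaces}
The spaces $\V_K$ and $\W_K$ have finite dimension, bounded independently of $K$. Both $\Ed\V_K$ and $\Ed\W_K$ are Frobenius spaces.
\end{theo}

A \emph{construction} on a differential module is a module obtained from it by direct sums, tensor products, duals and subquotients.

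\begin{theo}\label{theo_descent}
Let $\M$ be a construction on $\V_K\oplus\W_K$. Every differential submodule of $\Ed\otimes_{K(z)}\M$ is defined over $\X$. It is defined over $K(z)$ if $\M$ is a construction on $\V_K$, or a subquotient of $\V_K\oplus\W_K$.
\end{theo}

Let $\U$ be $\V_K$, $\W_K$ or their sum. We record three consequences of Theorem~\ref{theo_descent}.
\begin{enumerate}[label=(\alph*)]
\item The map $\Ed\otimes\U\to\Ro$ is injective, because its kernel is a differential submodule.
\item The bounded elements of $\Ed\U$ also form a differential submodule, so they are spanned by $\U^b$. By Theorem~\ref{theo_spaces}, $\Ed\U^b$ is thus a bounded Frobenius space.
\item The field $\Ed$ and the algebra $\X[\V_K,\W_K]$ are linearly disjoint over $\X$. Likewise, $\Ed$ and $K(z)[\V_K]$ are linearly disjoint over $K(z)$. Indeed, the relations of degree at most $d$ form a differential submodule of $\Ed\otimes\bigoplus_{i\leq d}\mathrm{Sym}^i\,\U$.
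\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{theo_frob}]
By (a), Theorem~\ref{theo_spaces} and Remark~\ref{rem_basis}, the differential module $\W_K$ has an overconvergent Frobenius structure. It remains to pass from a module to an operator. Put $\mathcal D=K(z)[\delta]$. Let $F\in\W_K$ be nonzero, let $S=\mathcal DF$, and let $s$ be the rank of $S$.

Pullback by $\sigma$ turns a Jordan--H\"older filtration of $\Ed\otimes\bigwedge^s\W_K$ into a filtration, of the same length, of an isomorphic module. So it permutes the isomorphism classes of the simple factors, and a power of it fixes the class of $\det S$. Therefore $N=(\bigwedge^{s-1}\W_K)^\vee\otimes\det S$ has an overconvergent Frobenius structure, and $N$ maps onto $(\bigwedge^{s-1}S)^\vee\otimes\det S\cong S$. It suffices to lift $F$ to a cyclic vector of $N$, since the minimal operator of that vector then has the required properties.

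We show by induction on the length of $N'$ that, if $N=\mathcal Dv+N'$, then $v+x$ is cyclic for some $x\in N'$. Applying the induction hypothesis modulo a simple submodule of $N'$, we may assume that $N'$ is simple. Take $D\neq0$ in $\mathcal D$ with $Dv=0$. The kernel of $D$ on $N'$ is finite-dimensional over $K$, so there is $x\in N'$ with $Dx\neq0$. Then $\mathcal D(v+x)$ contains $Dx$, hence $N'$, hence $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_lifting}]
(i) By (b), Theorem~\ref{theo_abstract}(i) applies to $M=\Ed\U^b$. By (c), the relations over $\Ed$ are generated by those over $\X$, or by those over $K(z)$ if $\U=\V_K$.

(ii) Choose an embedding of $K$ in $\C$. The elements of the field $\X(\W_K)\subset K((z))$ become meromorphic functions on $\C$. Over the field of all such functions, the Galois group of \eqref{eq_system} still contains the monodromy group. The latter is Zariski dense in the Galois group over $\C(z)$, by Schlesinger's Theorem~\cite[Theorem~5.8]{PS}. The two Galois groups are therefore equal, and so $K(z)[\V_K]$ and $\X(\W_K)$ are linearly disjoint over $K(z)$.

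Consequently $\X[\V_K]$ and $\X[\W_K]$ are linearly disjoint over $\X$. By (c), $\Ed[\V_K]$ and $\Ed[\W_K]$ are linearly disjoint over $\Ed$. We conclude by applying Theorem~\ref{theo_abstract}(iii), for every $d$, to the $\Ed$-spans of the products of $d$ elements of $\V_K^b$ and of $\W_K^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_mom}]
For $a\in\mathbb{N}^m$, let $M(a)$ be the $\Ed$-span of the monomials of multidegree $a$ in the $\delta^jf_i$. By \eqref{eq_mom} and the identity $\delta\sigma=q\sigma\delta$, it is a bounded Frobenius space, and $EM(a)=E\,f_1^{a_1}\cdots f_m^{a_m}$. Hence the $f_i$ are algebraically independent over $E$ if and only if the sum of the $EM(a)$ is direct. By Theorem~\ref{theo_abstract}(ii), this holds if and only if the sum of the $M(a)$ is direct, that is, if and only if the ideal of differential relations over $\Ed$ is graded. By (c), this ideal is obtained by extension of scalars from $\X$. If the $f_i$ lie in $\V_0$, it comes from $K(z)$, and thus from $k(z)$.
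\end{proof}

\section{Strategy of the proof of Theorems~\ref{theo_abstract}, \ref{theo_spaces} and~\ref{theo_descent}}\label{sec_strategy}

\noindent\textbf{Step 1.} Let $\mathbf f=\Phi\sigma(\mathbf f)$ be a basis of a bounded Frobenius space. The operators $a\mapsto\Lambda_r(a\Phi)$ do not increase $|a\mathbf f|$, and they essentially divide the orders of poles by $q$. They therefore carry polynomial vectors, suitably normalized, into a fixed compact set of overconvergent vectors. On this set $a\mathbf f$ does not vanish for $a\neq0$. We deduce in Proposition~\ref{prop_key} that $a\mathbf f=0$ forces $a\Phi\sigma(\Phi)\cdots\sigma^{m-1}(\Phi)$ to tend to zero.

\smallskip
\noindent\textbf{Step 2.} Modulo the linear relations, Frobenius preserves a lattice in the space of forms of degree $d$. Combined with Step~1, this leaves no room for further relations, and gives Theorem~\ref{theo_abstract}.

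\smallskip
\noindent\textbf{Step 3.} The series $\Bo(h)(\pi t)$ is the constant term of $h(z)e^{\pi t/z}$. Dwork's splitting function relates this kernel to its image under Frobenius. A reduction of poles with subexponential loss then yields Theorem~\ref{theo_spaces}.

\smallskip
\noindent\textbf{Step 4.} An overconvergent submodule extends to every residue disc, hence is rational, as long as the exponential factors at infinity stay distinct modulo $p$. This condition fails in high tensor powers. A lemma of Hrushovski shows that the failure only affects a torus quotient of the Galois group, and this proves Theorem~\ref{theo_descent}.

\section{Cartier operators and relations over analytic elements}\label{sec_cartier}

\subsection{Compact sets of overconvergent elements}

In this section, $P\in\OK[z]$ is any monic polynomial, of degree $D$, and $\nu\geq1$ is an integer. For integers $d,c\geq0$, we put
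\[
A_d=\Bigl\{\frac b{P^d}:b\in\OK[z],\ \deg b\leq d(D+1)\Bigr\},\qquad
B(c)=\Bigl\{\sum_{j\geq0}\varpi^ja_j:a_j\in A_{c+\nu j}\Bigr\}\subset\Ed .
\]
Both families are increasing. Suppose that an element of $\Ed$ is analytic on every finite residue disc containing no root of $P$. Its Mittag-Leffler expansion shows that it lies in $\varpi^{-i}B(c)$ for suitable $i$, $c$ and $\nu$. Every element of $\Ed$ is of this kind for some $P$.

\begin{lemm}\label{lemm_B}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $B(c)$ is a compact $\OK$-module, and $B(c)B(c')\subset B(c+c')$.
\item $\Lambda_r(B(c))\subset B(\lceil c/q\rceil)$.
\item If $x\in\varpi^{-i}B(c)$ and $|x|\leq1$, then $x\in B(c+\nu i)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) The set $B(c)$ is a continuous image of the compact set $\prod_jA_{c+\nu j}$, and $A_dA_{d'}\subset A_{d+d'}$.

(ii) Let $a\in A_d$ and $e=\lceil d/q\rceil$. Write $a=b/P^{qe}$ with $\deg b\leq qe(D+1)$, and $P^q=\sigma(P)+\varpi Q$ with $Q\in\OK[z]$ of degree at most $qD$. The binomial expansion gives
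\[
\Lambda_r(a)=\sum_{l\geq0}\binom{-e}{l}\varpi^l\,\frac{\Lambda_r(bQ^l)}{P^{e+l}}\in\sum_{l\geq0}\varpi^lA_{e+l}.
\]
For $d=c+\nu j$, we have $e+l\leq\lceil c/q\rceil+\nu(j+l)$, as required.

(iii) Write $x=\sum_j\varpi^{j-i}a_j$. The sum of the terms with $j\leq i$ lies in $K\cdot A_{c+\nu i}$ and has norm at most $1$. Since $|P|=1$, it lies in $A_{c+\nu i}$. The other terms already have the required form.
\end{proof}

\subsection{A lower bound for linear forms}

Let $\mathbf f$ be a basis, of length $n$, of a bounded Frobenius space. Write $\mathbf f=\Phi\sigma(\mathbf f)$ as in Remark~\ref{rem_basis}, and put $\Phi_m=\Phi\sigma(\Phi)\cdots\sigma^{m-1}(\Phi)$, with $\Phi_0=I_n$.

\begin{prop}\label{prop_key}
There is $\kappa>0$ such that every row vector $a\in E^n$ satisfies
\[
|a\mathbf f|\geq\kappa\,\limsup_{m\to\infty}\|a\Phi_m\|.
\]
\end{prop}

\begin{proof}
Put $\Theta_r(a)=\Lambda_r(a\Phi)$, and call the vectors $\Theta_{r_m}\cdots\Theta_{r_1}(a)$ the \emph{descendants of $a$ of level $m$}. They are the vectors $\Lambda_{r_m}\cdots\Lambda_{r_1}(a\Phi_m)$, so the largest of their norms is $\|a\Phi_m\|$. Since $\Theta_r(a)\mathbf f=\Lambda_r(a\mathbf f)$, every descendant $x$ of $a$ satisfies
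\begin{equation}\label{eq_desc}
|x\mathbf f|\leq|a\mathbf f|.
\end{equation}

Choose $P$, $\nu$, $i$ and $c_0$ so that the entries of $\Phi$ lie in $\varpi^{-i}B(c_0)$. By Lemma~\ref{lemm_B},
\begin{equation}\label{eq_contract}
x\in B(c)^n,\ \ \|\Theta_r(x)\|\leq1\quad\Longrightarrow\quad\Theta_r(x)\in B(c')^n,\ \ \text{where }c'=\Bigl\lceil\frac{c+c_0}q\Bigr\rceil+\nu i.
\end{equation}
Fix $c_1$ so large that $c'\leq c_1$ for $c\leq c_1$, and $c'<c$ for $c>c_1$. The entries of $\mathbf f$ are linearly independent over $\Ed$, and $B(c_1)$ is compact. Hence
\[
\kappa=\min\{|x\mathbf f|:x\in B(c_1)^n,\ \|x\|=1\}>0 .
\]

\textbullet\quad\emph{Step 1: the sequence $\|\Phi_m\|$ is bounded.} Otherwise, there are a standard basis vector $a$ and an integer $m$ such that
\[
\|a\Phi_m\|=\max_{0\leq j\leq m}\|a\Phi_j\|>|a\mathbf f|/\kappa .
\]
Take $\gamma\in\OK$ with $\|\gamma a\Phi_m\|=1$. The descendants of $\gamma a$ of level at most $m$ have norm at most $1$, so they lie in $B(c_1)^n$ by \eqref{eq_contract}. One of them has norm $1$. Then \eqref{eq_desc} gives $\kappa\leq|\gamma a\mathbf f|<\kappa$, which is absurd.

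\textbullet\quad\emph{Step 2: the inequality holds for $a\in K[z]^n$.} We may assume that the upper limit is nonzero and, after scaling, that it equals $1$. As the valuation is discrete, there is $m_0$ such that $\|a\Phi_m\|\leq1$ for all $m\geq m_0$, with equality infinitely often. By Lemma~\ref{lemm_B}, the descendants of level $m_0$ lie in some $B(c)^n$. By \eqref{eq_contract}, all descendants of large level lie in $B(c_1)^n$. One of these has norm $1$, so $|a\mathbf f|\geq\kappa$ by \eqref{eq_desc}.

\textbullet\quad\emph{Step 3: conclusion.} Both sides of the inequality are seminorms on the $E$-vector space $E^n$, and they are continuous by Step~1. The inequality extends from $K[z]^n$ to $K(z)^n$ by clearing denominators, and then to $E^n$ by density.
\end{proof}

Call a finite-dimensional $E$-vector space $Q$ with a $\sigma$-semilinear endomorphism $\varphi$ \emph{integral} if $\varphi$ preserves a lattice over the valuation ring of $E$. Direct sums, tensor products and quotients of integral spaces are integral. If $M$ is a bounded Frobenius space, then $EM\subset\Am$ is integral for $\varphi=\sigma$, because $\sigma$ preserves the Gauss norm. We equip $E\otimes_{\Ed}M$ with $\varphi=\sigma\otimes\sigma$.

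\begin{coro}\label{coro_integral}
Let $M$ be a bounded Frobenius space. If the product map $E\otimes_{\Ed}M\to\Am$ factors through an integral quotient $Q$, then $Q\to\Am$ is injective.
\end{coro}

\begin{proof}
Let $x=a\otimes\mathbf f$ satisfy $a\mathbf f=0$. From $\mathbf f=\Phi_m\sigma^m(\mathbf f)$, we get
\[
x=\sum_{0\leq r<q^m}z^r\varphi^m(a_r\otimes\mathbf f),
\]
where the $a_r$ are the descendants of $a$ of level $m$. Give $Q$ the norm defined by a $\varphi$-stable lattice. The image of $x$ in $Q$ then has norm at most $C\|a\Phi_m\|$, with $C$ independent of $m$. This bound tends to $0$ by Proposition~\ref{prop_key}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo_abstract}}

We may use the same $q$ for all the spaces. Assertion (ii) follows from Corollary~\ref{coro_integral} applied to $\bigoplus M_i$ and $Q=\bigoplus EM_i$. For (iii), we apply it to $M_1M_2\cong M_1\otimes M_2$ and $Q=EM_1\otimes_EEM_2$.

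Let us prove (i). Let $M^{(d)}$ be the span of the monomials of degree $d$ in $f_1,\ldots,f_m$, which is a bounded Frobenius space. Let $J$ be the kernel of $E\otimes M\to\Am$, and put
\[
Q=(E\otimes M^{(d)})\big/J\cdot(E\otimes M^{(d-1)}),
\]
the product being taken in the algebra $E\otimes_{\Ed}\Ed[M]$. This space is a quotient of $\mathrm{Sym}^d(EM)$, so it is integral. By Corollary~\ref{coro_integral}, it embeds in $\Am$. On the other hand, $Q$ is the space of forms of degree $d$ over $E$, modulo the $E$-span of the relations over $\Ed$ and of the multiples of the linear relations. This proves (i) for homogeneous relations. The general case follows because $X_1-1$ is a relation over $\Ed$.\hfill$\square$

\section{Constructing Frobenius structures for $E$-functions}\label{sec_borel}

\subsection{Local solutions}

We write $u=z-s$ for the local parameter at a finite point $s$, and $u=1/z$ at $s=\infty$. We need two classical facts; see \cite{Ch1}, \cite[Chapters~IV and~V]{DGS} and \cite[Chapters~9, 13 and~17]{Ke}.

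First, a system with a Frobenius structure is \emph{solvable}, that is, its solutions at the generic point converge in the open unit disc. Second, we have the transfer theorem of Dwork and Christol. \emph{Suppose that the only possible singularity of a solvable rational system in a residue disc is a regular one at the centre $s$, with exponents in $\Z_{(p)}$. Then the system has a fundamental matrix
\begin{equation}\label{eq_local}
U_s(u)\,u^{C_s},
\end{equation}
where $C_s$ is constant with eigenvalues in $\Z_{(p)}$, and $U_s^{\pm1}$ are analytic on the disc apart from a possible pole at $s$. If there is no singularity, we can take $C_s=0$ and $U_s^{\pm1}$ without pole.}

We return to the polynomial $P$ of Section~\ref{sec_results}, and let $\Sigma$ consist of its roots and $\infty$. We choose $p_0$ so that the points of $\Sigma$ lie in distinct residue discs and the exponents are $p$-integral. Then \eqref{eq_system} has a fundamental matrix \eqref{eq_local} in every residue disc. For $s\in\Sigma$, we take $U_s$ and $C_s$ over $k$, independently of $K$.

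Let $\mathrm{Sol}$ be the $K$-vector space of solutions of \eqref{eq_system} in $\Ro^n$. By \eqref{eq_local} at $s=0$, it is spanned by the solutions in $k((z))^n$. The map $Y\mapsto H\sigma(Y)$ is an injective endomorphism of $\mathrm{Sol}$, hence a bijection. This proves Theorem~\ref{theo_spaces} for $\V_K$.

If the residue disc of $s$ does not meet $\Sigma$, then neither does that of $s^q$. The matrix $U_s^{-1}H\sigma(U_{s^q})$ has zero derivative near the boundary of this disc, so $H$ is analytic on the whole disc. Therefore the entries of $H$ lie in $\varpi^{-i}B(c)$, for our polynomial $P$ and some $i$, $c$ and $\nu$.

\subsection{Reduction of poles}

Let $t$ be a new variable. For $Y\in\mathrm{Sol}$ and a row vector $v\in(\Ed)^n$, we put
\[
\langle v,Y\rangle(t)=\Bo(vY)(\pi t)=\CT\bigl(v\,Y\,e^{\pi t/z}\bigr),
\]
where $\CT$ is the constant term in $z$. This series converges for $|t|<1$. We extend the pairing $K[t^{\pm1}]$-linearly. Since $\CT\circ\,\delta=0$, we have
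\begin{equation}\label{eq_exact}
\langle\nabla\eta,Y\rangle=0,\qquad\text{where}\quad\nabla\eta=\delta\eta+\eta A-\frac{\pi t}z\,\eta .
\end{equation}
Let $R_d$ be the space of row vectors in $K(z)^n$ whose poles lie in $\Sigma$ and have order at most $d$.

\begin{lemm}\label{lemm_reduction}
There is an integer $d_0$, independent of $K$, with the following property. For all $d\geq1$ and $v\in R_d$, there is $\eta\in K[z,1/P,t^{\pm1}]^n$ such that
\[
v=\nabla\eta+\sum_{|j|\leq d+d_0}t^jv_j,\qquad v_j\in R_{d_0}.
\]
Moreover, for every $\epsilon>0$, we have $\|v_j\|\leq C_\epsilon e^{\epsilon d}\|v\|$, where $C_\epsilon$ is independent of $d$ and $v$.
\end{lemm}

\begin{proof}
We treat each $s\in\Sigma$ separately, and write $U=U_s$ and $C=C_s$. The symbol $O(1)$ denotes integers bounded in terms of \eqref{eq_system} only. For $0<\rho<1$, let $|\sum a_iu^i|_\rho=\max\|a_i\|\rho^i$, with the Gauss norm in $t$ on the coefficients. We have $|v|_\rho\leq\rho^{-d}\|v\|$, and $|U^{\pm1}|_\rho$ is finite.

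\textbullet\quad\emph{Case $s\neq0$.} Write $\delta=w\,u\,\mathrm d/\mathrm du$, so that $w=z/u$ for finite $s$ and $w=-1$ for $s=\infty$. Put $\chi=\exp(\pi t(1/z-1/s))$. By \eqref{eq_factorial}, $\chi^{\pm1}\in\OK[t][[u]]$, and the coefficient of $u^i$ has degree at most $i$ in $t$. For every Laurent vector $\mu$, we have
\[
\nabla(\chi^{-1}\mu U^{-1})=w\chi^{-1}\Bigl(u\frac{\mathrm d\mu}{\mathrm du}+\mu C\Bigr)U^{-1}.
\]
Fix $N$ such that $i+C$ is invertible for all $i<-N$. Expand $w^{-1}\chi vU=\sum_i\mu_iu^i$, and put
\[
\widetilde\eta_s=\chi^{-1}\Bigl(\sum_{i<-N}\mu_i(i+C)^{-1}u^i\Bigr)U^{-1}.
\]
Then $v-\nabla\widetilde\eta_s$ has a pole of order $O(1)$ at $s$. Only indices with $|i|\leq d+O(1)$ occur in the sum. As the eigenvalues of $C$ are rational, $\|(i+C)^{-1}\|\ll d^n$ for these indices.

\textbullet\quad\emph{Case $s=0$.} Put $\mathfrak d\mu=z(\delta\mu+\mu C)$. Then
\[
\nabla(\mu U^{-1})=-\frac{\pi t}z\Bigl(\mu-\frac{\mathfrak d\mu}{\pi t}\Bigr)U^{-1}.
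\]
We take
\[
\widetilde\eta_0=-\Bigl(\sum_{j=0}^{d}(\pi t)^{-j-1}\,\mathfrak d^j(zvU)\Bigr)U^{-1}.
\]
Since $\mathfrak d$ raises the order at zero, $v-\nabla\widetilde\eta_0$ has a pole of order $O(1)$ there. For a constant vector $x$, we have $\mathfrak d^j(xz^i)=x\,(i+C)_j\,z^{i+j}$. By \eqref{eq_factorial} applied to the Jordan form of $C$, we get $\|\pi^{-j}(i+C)_j\|\ll d^{n+1}$ for $j\leq d$, uniformly in $i$.

In both cases, let $\eta_s$ be the polar part of $\widetilde\eta_s$. It involves only powers $t^j$ with $|j|\leq d+O(1)$, and
\[
\|\eta_s\|\leq|\widetilde\eta_s|_\rho\leq C_\rho\,d^{n+1}\rho^{-d}\|v\|.
\]
The operator $\nabla$ sends a vector without pole at $s$ to a vector with a pole of order $O(1)$ at $s$. Hence, for $\eta=\sum_s\eta_s$, all the poles of $v-\nabla\eta$ have order $O(1)$. Since $\nabla$ is bounded for the Gauss norm, the estimate follows on taking $\rho$ close to $1$.
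\end{proof}

\subsection{Proof of Theorem~\ref{theo_spaces} for $\W_K$}

By \eqref{eq_exact} and Lemma~\ref{lemm_reduction}, $\W_K$ is spanned by the series $\langle b,Y\rangle$, where $b$ and $Y$ run through bases of $R_{d_0}$ and $\mathrm{Sol}$. These bases can be chosen over $k$, independently of $K$. Here $t$ plays the role of the variable $z$ in the definition of $\W_K$.

Dwork's splitting function $\theta(X)=\exp(\pi(X-X^q))=\sum_j\theta_jX^j$ has radius of convergence greater than $1$~\cite[Chapter~II]{DGS}. Let $v\in R_{d_0}$ and $Y\in\mathrm{Sol}$, and write $Y=H\sigma(Y')$ with $Y'\in\mathrm{Sol}$. We use the identities $e^{\pi t/z}=\theta(t/z)e^{\pi t^q/z^q}$ and $\CT(a\,\sigma(b))=\CT(\Lambda_0(a)\,b)$. They give
\begin{equation}\label{eq_split}
\langle v,Y\rangle(t)=\sum_{j\geq0}\theta_jt^j\,\bigl\langle\Lambda_0(z^{-j}vH),Y'\bigr\rangle(t^q).
\end{equation}
Since $z$ divides $P$, we have $z^{-j}\in A_j$. By Lemma~\ref{lemm_B}, there are $i$ and $c$, independent of $j$, such that
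\[
\Lambda_0(z^{-j}vH)=\sum_{l\geq0}\varpi^{l-i}v_{j,l},\qquad v_{j,l}\in R_{c+j+\nu l},\quad\|v_{j,l}\|\leq1 .
\]
Furthermore, $|\theta_j\varpi^l|\ll e^{-\beta(j+l)}$ for some $\beta>0$. We apply Lemma~\ref{lemm_reduction} to each $v_{j,l}$, with $\epsilon=\beta/(2\nu)$. Then \eqref{eq_split} becomes
\[
\langle v,Y\rangle(t)=\sum_ba_b(t)\,\langle b,Y'\rangle(t^q),\qquad a_b=\sum_{j,l\geq0}a_{b,j,l}.
\]
Here $a_{b,j,l}$ is a Laurent polynomial with exponents $\ll j+l+1$ in absolute value, and with coefficients $\ll e^{-\beta(j+l)/2}$. So $a_b$ converges on an annulus $\rho\leq|t|\leq\rho^{-1}$ with $\rho<1$, and thus $a_b\in\Ed$. The same geometric decay justifies the rearrangements: take $|t|<1$ close to $1$, and compute the constant terms on a circle with $|t|<|z|<1$.

We have shown that $M=\Ed\W_K$ is contained in $\Ed\sigma(M)$. The latter space has dimension at most $\dim M$, so the two are equal, and $\sigma(M)\subset M$.\hfill$\square$

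\section{Descent from overconvergent to classical coefficients}\label{sec_descent}

In this section we extend the constants to an algebraic closure $\Kb$ of $K$, without changing the notation. Thus every series has its coefficients in some finite extension of $K$. It suffices to prove Theorem~\ref{theo_descent} after this extension, because $\Kb$ and the original field $\Ed$ are linearly disjoint over $K$.

\subsection{Modules that split in discs}

\begin{defi}
A differential module over $\Kb(z)$ \emph{splits in discs} if, on each residue disc, it has a fundamental matrix $U(u)\,u^Ce^{\pi\Delta z}$ of the following kind. The matrix $U$ is invertible, with entries meromorphic on the disc. The matrix $C$ is constant, with eigenvalues in $\Z_{(p)}$. The matrix $\Delta$ is diagonal, commutes with $C$, satisfies $\|\Delta\|\leq1$, and is zero except on the disc at infinity. We call the diagonal entries of $\Delta$ at infinity the \emph{frequencies} of the module.
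\end{defi}

\begin{lemm}\label{lemm_rational}
Suppose that $\M$ splits in discs.
\begin{enumerate}[label=(\roman*)]
\item Every construction on $\M$ splits in discs.
\item If any two distinct frequencies satisfy $|\lambda-\lambda'|=1$, then every differential submodule of $\Ed\otimes\M$ is defined over $\Kb(z)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We start with (ii). Fix a residue disc, and let $\mathcal K$ be the fraction field of the ring of functions analytic on some annulus at its boundary. It contains $\Ed$ and the meromorphic functions on the disc. After modifying $U$ by powers of $u$, we may assume that no two eigenvalues of $C$ differ by a nonzero integer. Over $\mathcal K$, the module is then a direct sum of blocks $u^{\alpha+N}e^{\pi\lambda z}$, with $N$ nilpotent and with distinct pairs $(\alpha\bmod\Z,\lambda)$.

We claim that the rank one modules attached to different blocks are not isomorphic over $\mathcal K$. Otherwise, the equation satisfied by $u^\alpha e^{\pi\lambda z}$ would have a nonzero solution $y\in\mathcal K$, where $\alpha\in\Z_{(p)}$, and either $|\lambda|=1$, or $\lambda=0$ and $\alpha\notin\Z$. This equation has no singularity on the annulus, so $y$ has no pole there and is a Laurent series. The case $\lambda=0$ is then clearly impossible. If $|\lambda|=1$, we are at infinity, and $y=\sum y_iz^i$ satisfies $(i+\alpha)y_i=\pi\lambda y_{i-1}$. Choose $i$ with $y_i\neq0$. By \eqref{eq_factorial}, $|y_{i+j}|\geq|y_i|/(pj)$ for all $j\geq1$. So $y$ diverges for $|z|>1$, and the claim is proved.

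A submodule over $\mathcal K$ is therefore the direct sum of its intersections with the blocks. Within a block, we may assume $\alpha=0$. The equation $uy'=1$ has no solution in $\mathcal K$, so $\ell=\log u$ is transcendental over $\mathcal K$ and adds no constants. Over $\mathcal K(\ell)$, a submodule $S$ is spanned by $e^{\ell N}S_0$ for some constant subspace $S_0$. Since $S$ is defined over $\mathcal K$, setting $\ell=0$ shows that $S$ is spanned by $S_0$. Thus every submodule over $\mathcal K$ is spanned by constant vectors in the basis given by $U$.

Now take a submodule of $\Ed\otimes\M$, and consider its reduced echelon form in a basis of $\M$. Its entries lie in $\Ed$, and we have just shown that they extend meromorphically to each residue disc. They are therefore meromorphic on $\mathbb{P}^1$, hence rational. This proves (ii).

For (i), only subquotients need an argument. The above description of submodules also holds over $\Kb((u))$, with no condition on the frequencies. So a submodule of $\M$ is spanned, in the basis given by $U$, by a constant subspace stable under $C$ and $\Delta$. The submodule and the quotient then split in discs.
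\end{proof}

\begin{lemm}\label{lemm_split}
The modules $\V_K$ and $\W_K$ split in discs. The only frequency of $\V_K$ is $0$. The frequencies of $\W_K$ belong to a finite subset of $k$ independent of $K$, and its singularities other than $0$ and $\infty$ are apparent.
\end{lemm}

\begin{proof}
For $\V_K$, this follows from \eqref{eq_local} and Lemma~\ref{lemm_rational}(i). By Section~\ref{sec_borel}, $\W_K$ is spanned by the $\Bo(h)(\pi z)$, with $h$ in a fixed finite subset of $\V_0$. Removing the polar parts at zero, we may assume that each $h$ is a power series.

Let $L(x,\partial_x)\in k[x,\partial_x]$ be a minimal operator of $x^{-1}h(1/x)$. It is a $G$-operator. It is solvable, because its module becomes a submodule of $\V_K$ under $x=1/z$. The $E$-operator $\widehat L=L(\partial_t,-t)$ annihilates $\Bo(h)(t)$. It suffices to prove the lemma for the module of $\widehat L$, with $t=\pi z$.

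By Andr\'e's structure theorem~\cite[Th\'eor\`eme~4.3]{An00}, $\widehat L$ is singular only at $0$ and $\infty$, and it is regular at $0$ with rational exponents. At $\infty$, it has a basis of formal solutions $e^{\lambda t}y(t)$ with
\[
\lambda\in\overline\Q,\qquad y\in t^{-\alpha}\,\overline\Q((1/t))[\log t],\qquad\alpha\in\Q\cap[0,1).
\]
We enlarge $k$ so that these solutions are defined over it. We increase $p_0$ so that the $\lambda$ and all exponents are $p$-integral, and the residue disc of each $\lambda$ contains no singularity of $L$ other than $\lambda$.

Let us show that $y$ converges for $|t|>|\pi|$. For $J$ large, we can write uniquely
\[
y=\operatorname{Res}_{\varepsilon=0}\sum_{i\geq i_0}c_i(\varepsilon)\,t^{-\alpha-\varepsilon-i-1},\qquad c_i\in\varepsilon^{-J}k[[\varepsilon]]/k[[\varepsilon]].
\]
Since $1/(\alpha+\varepsilon+1)_i\in\Q[[\varepsilon]]$ for every $i\in\Z$, we may put
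\[
\widetilde y=\operatorname{Res}_{\varepsilon=0}\sum_{i\geq i_0}\frac{c_i(\varepsilon)}{(\alpha+\varepsilon+1)_i}\,u^{\alpha+\varepsilon+i}.
\]
The map $y\mapsto\widetilde y$ transforms $t$ into $\partial_u$ and $\partial_t$ into $-u$. So $\widetilde y$ is a formal solution of $L$ at $x=\lambda-u$. By the transfer theorem, its coefficients grow subexponentially. By \eqref{eq_factorial}, the coefficients of $c_i$ are then at most $|\pi|^ie^{o(i)}$ in absolute value, as claimed.

This gives the required fundamental matrix on $|z|>1$. In particular, for $\rho>1$, the solutions at the generic point of radius $\rho$ converge in a disc of radius $1$. By continuity of the generic radius of convergence~\cite[Chapter~11]{Ke}, the rescaled operator is solvable. The transfer theorem now applies in every finite residue disc.
\end{proof}

\subsection{Proof of Theorem~\ref{theo_descent}}

We use the following lemma of Hrushovski~\cite{Hr}; see \cite{Fe,AMP} for explicit bounds.

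\begin{lemm}\label{lemm_envelope}
For every $N$ there is an integer $d(N)\geq1$ with the following property. Over an algebraically closed field of characteristic zero, every algebraic subgroup $\Gamma$ of $\GL_N$ lies in an algebraic subgroup $\Gamma'$ which is cut out by polynomials of degree at most $d(N)$, and all of whose unipotent elements belong to $\Gamma$.
\end{lemm}

Let $N$ be the rank of $\V_K\oplus\W_K$, and let $d=d(N)$. Both are bounded independently of $K$. We increase $p_0$ so that every nonzero signed sum of at most $2d$ frequencies is a $p$-adic unit. The assertions of Theorem~\ref{theo_descent} about $K(z)$ now follow from Lemmas~\ref{lemm_rational} and~\ref{lemm_split}.

Let $G^\dagger\subset G_\X\subset G\subset\GL_N$ be the differential Galois groups of $\V_K\oplus\W_K$ over $\Ed$, $\X$ and $\Kb(z)$. Differential submodules correspond to stable subspaces, so it remains to prove that $G^\dagger=G_\X$. For an algebraic group $\Gamma$, let $\Gamma^u$ be the subgroup generated by its unipotent elements. It is closed, connected and normal, and $\Gamma^\circ/\Gamma^u$ is a torus.

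\textbullet\quad\emph{Step 1: $G^u\subset G^\dagger$.} Apply Lemma~\ref{lemm_envelope} to $\Gamma=G^\dagger$. The group $G$ acts by translation on the polynomials of degree at most $d$ in the matrix entries. By the choice of $p_0$, the corresponding differential module satisfies the assumption of Lemma~\ref{lemm_rational}(ii). Hence every subspace stable under $G^\dagger$ is stable under $G$. This applies to the subspace of polynomials vanishing on $\Gamma'$, whose stabilizer is $\Gamma'$. So $G\subset\Gamma'$, and the unipotent elements of $G$ lie in $G^\dagger$.

\textbullet\quad\emph{Step 2: the exponential torus is central in $G/G^u$.} Let $T\subset G$ be the exponential torus at infinity~\cite[Chapter~3]{PS}. Its weights on a construction are the frequencies of that construction. Write $G\subset G_1\times G_2$, where $G_1$ and $G_2$ are the groups of $\V_K$ and $\W_K$. Since $\V_K$ is Fuchsian, we have $T\subset1\times G_2$.

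The group $G_2/G_2^\circ$ is the Galois group of a cover of $\mathbb{P}^1$ ramified only at $0$ and $\infty$. It is therefore generated by the formal monodromy at $\infty$, which commutes with $T$ because the exponentials $e^{\pi\lambda z}$ are unramified. As $G_2^\circ/G_2^u$ is commutative, the image of $T$ is central in $G_2/G_2^u$.

Now fix $g\in G$. The commutators $[g,\tau]$, for $\tau\in T$, form a connected set containing $1$. So they lie in the identity component $Z$ of $G\cap(1\times G_2^u)$. Since $G\to G_2$ is onto, $Z$ is a connected normal subgroup of $G_2^u$. Its radical is thus contained in the radical of $G_2^u$, which is unipotent. Hence $Z=Z^u\subset G^u$, as required.

\textbullet\quad\emph{Step 3: conclusion.} By Step~1 and Chevalley's Theorem, $G^\dagger/G^u$ is the stabilizer of a line in a representation of $G/G^u$. Let $\M$ be the corresponding construction. By Step~2, the weight spaces of $T$ are stable under $G$. So $\M=\bigoplus_\lambda\M_\lambda$, where $\M_\lambda$ has the single frequency $\lambda\in\OK$.

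Twisting $\M_\lambda$ by $e^{\pi\lambda'z}$, with $\lambda'\in K$ and $|\lambda'|<1$, does not change it over $\X$, and the twist still splits in discs. Hence $\M$ is isomorphic over $\X$ to a module whose frequencies are pairwise equal or incongruent modulo $\varpi$. By Lemma~\ref{lemm_rational}(ii), every differential submodule of $\Ed\otimes\M$ is defined over $\X$. In particular, $G_\X$ stabilizes our line, and therefore $G_\X=G^\dagger$.\hfill$\square$

\end{document}
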